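\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cds}{\Theta^{\oplus}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Direct summands and the Alperin--Evens theorem]{Direct summands and the Alperin--Evens theorem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meir extended the Alperin--Evens theorem to modules over arbitrary group rings, up to a direct summand, and suggested that the summand is never needed. We show that it is needed, even over $\Z$ and over every field a direct summand of a module with a bounded resolution may have no such resolution, and we find the best possible form of the theorem without it. The growth of resolutions is detected by hyperelementary subgroups of a finite quotient, and by no smaller family. Elementary abelian subgroups detect it up to replacing $f(n)$ by $f(0)+\dots+f(n)$, and this bound is attained. We also strengthen Meir's theorem to an inequality in each separate degree, and we remove the summand from his resolutions for the integral special linear groups.
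\end{abstract}
\maketitle

\section{Introduction}
A finitely generated module over the group algebra of a finite group has a minimal projective resolution, and the growth rate of this resolution is measured by the complexity of the module. Alperin and Evens \cite{AE} proved that the complexity is the largest of the complexities of the restrictions to elementary abelian subgroups.

If $k$ is an arbitrary ring and $G$ an arbitrary group, minimal resolutions need not exist. Meir \cite{Meir} handles this case as follows. The \emph{rank} of a module is its least number of generators. A function $f\colon\mathbb N\to\mathbb R_{>0}$ is \emph{proper} if $f(n+1)/f(n)$ is bounded away from $0$ and $\infty$. One writes $M\in\Theta_{kG}(f)$ if $M$ has a projective resolution $P$ with $\rank P_n=O(f(n))$, and $M\in\cds_{kG}(f)$ if $M$ is a direct summand of such a module. His main result is the following.

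\begin{theorem}[{\cite[Section 5]{Meir}}]\label{meir}
Let $H$ be a normal subgroup of finite index in $G$, and let $f$ be proper. If $M\in\cds_{kE}(f)$ whenever $H\le E\le G$ and $E/H$ is elementary abelian, then $M\in\cds_{kG}(f)$.
\end{theorem}

One would like to have this theorem with $\Theta$ in place of $\cds$, so that it gives a resolution of $M$ itself. Meir suggests that $\cds_{kG}(f)=\Theta_{kG}(f)$ for all $k$ and $G$, and leaves this open \cite[Sections 1 and 2]{Meir}. We will disprove both statements and determine what is true instead. Throughout, a \emph{resolution} is a resolution by finitely generated projective modules.

We first sharpen Theorem \ref{meir} itself. To an $FP_\infty$ module $M$ over a ring $R$ we attach integers $\beta^R_n(M)$, which replace the ranks in a minimal resolution. They have the property that $M\in\cds_R(f)$ if and only if $\beta_n^R(M)=O(f(n))$.

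\begin{theorem}\label{A}
Let $H$ be a normal subgroup of finite index in $G$. There is a constant $c$, depending only on the finite group $G/H$, such that for every ring $k$, every $FP_\infty$ module $M$ over $kG$ and every $n$,
\[ \frac1{|G/H|}\max_E\beta_n^{kE}(M)\le\beta_n^{kG}(M)\le c\,\max_E\beta_n^{kE}(M). \]
Here $E/H$ ranges over the elementary abelian subgroups of $G/H$.
\end{theorem}

Next we remove the summand. Put $\Sigma f(n)=f(0)+\dots+f(n)$. A finite group is \emph{hyperelementary} if it has a cyclic normal subgroup of prime power index.

\begin{theorem}\label{B}
Let $k$ be a ring, $H$ a normal subgroup of finite index in $G$, $M$ a $kG$-module and $f$ a proper function.
\begin{enumerate}
\item Under the hypothesis of Theorem \ref{meir}, $M\in\Theta_{kG}(\Sigma f)$.
\item $M\in\Theta_{kG}(f)$ if and only if $M\in\Theta_{kL}(f)$ whenever $H\le L\le G$ and $L/H$ is hyperelementary.
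\end{enumerate}
\end{theorem}

Neither the function in (1) nor the family in (2) can be improved.

\begin{theorem}\label{C}
Let $f$ be proper with $\inf f>0$. Let $Q$ be a finite group, and let $\mathcal F$ be a nonempty family of subgroups, closed under conjugation and passage to subgroups, which omits some hyperelementary subgroup. Then there are a $\Q$-algebra $k$, a module $M\in\cds_{kQ}(f)$ and a constant $c>0$ such that $M\in\Theta_{kL}(f)$ for all $L\in\mathcal F$, while every resolution $P$ of $M$ over $kQ$ satisfies
\[ \rank P_n\ge c\,\Sigma f(n)\qquad(n\ge1). \]
If $Q$ is a $p$-group, $k$ can instead be taken to be an algebra over any prescribed field.
\end{theorem}

Thus Theorem \ref{meir} holds without summands for a given quotient $Q$ (and all $k,G,M,f$) exactly when every hyperelementary subgroup of $Q$ is elementary abelian. It holds for $A_4$, for example, and fails for $\Z/p^2$, also in characteristic $p$. We also get a complete answer to Meir's question.

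\begin{corollary}\label{class}
Let $f$ be proper. Then $\cds_{kG}(f)=\Theta_{kG}(f)$ for all $k$ and $G$ if and only if $\inf f=0$ or $\Sigma f=O(f)$.
\end{corollary}

The rings in Theorem \ref{C} are built for the purpose. For infinite groups, the two classes differ already over the usual coefficient rings.

\begin{theorem}\label{D}
Let $k$ be $\Z$ or any field. There is a group $G$ of type $FP_\infty$ such that the trivial module $k$ lies in $\cds_{kG}(1)$, while every resolution $P$ of it satisfies $\rank P_n>n/2$ for all $n$. Moreover, over every field Theorem \ref{meir} becomes false if $\cds$ is replaced by $\Theta$.
\end{theorem}

In the last assertion our quotient has order prime to the characteristic. We do not decide whether Theorem \ref{meir} holds without summands when $k=\Z$, or when $k$ is itself a field of characteristic $p$ and $G/H$ is a $p$-group.

The positive results use the induction theorems of Carlson \cite{Carlson} and Swan \cite{Swan}, and Thomason's description of dense subcategories \cite{Thomason}. The lower bounds come from partial Euler characteristics, as in Swan's work on resolutions for finite groups \cite{Swan2}. The groups in Theorem \ref{D} are made from labelled Thompson groups. In the binary case these were shown to be of type $F_\infty$ in \cite{WWZZ}, and to be acyclic by Palmer and Wu \cite{PW}, using the work of Li \cite{Li}.

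In Section \ref{prelim} we will collect some facts about complexes. In Section \ref{betti} we will define $\beta_n$ and prove Theorem \ref{A}, and in Section \ref{hyper} we will prove Theorem \ref{B}. Section \ref{sharp} contains the proofs of Theorem \ref{C} and Corollary \ref{class}, and Section \ref{thompson} that of Theorem \ref{D}. In Section \ref{SL} we will show that no summand is needed in Meir's application to $SL(m,\Z)$.

\section{Preliminaries}\label{prelim}
Modules are left modules, differentials lower degrees, and $X[1]_n=X_{n-1}$. A complex is of \emph{finite type} if its terms are finitely generated projective and vanish in all sufficiently negative degrees. It is \emph{nonnegative} if they vanish in all negative degrees. We use the notation $\Theta_R$, $\cds_R$ for any ring $R$.

For proper $f$, let $\T_R(f)$ consist of the objects of the derived category $D(R)$ which are isomorphic to a complex $P$ of finite type with $\rank P_n=O(f(n))$. It is closed under shifts and cones. A module lies in $\T_R(f)$ if and only if it lies in $\Theta_R(f)$, because the exact part of $P$ in negative degrees splits off. The direct summands of objects of $\T_R(f)$ form a triangulated subcategory $\T^\oplus_R(f)$. Recall that idempotents split in $D(R)$ \cite{BN}.

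We will use Wall's construction (\cite{Wall}, \cite[Section 3]{Meir}): if $C$ is a nonnegative complex and $F^i$ is a resolution of $C_i$, then $C$ is quasi-isomorphic to a complex with terms $\bigoplus_{i+j=n}F^i_j$. We also need the following standard telescope argument.

\begin{lemma}\label{tel}
Let $s\ge1$, and let $D\to X\to X[s]$ be an exact triangle in $D(R)$, where $X$ is nonnegative and $D$ is a nonnegative complex of projectives. Then $X$ is isomorphic to a complex with terms $\bigoplus_{j\ge0}D_{n-js}$.
\end{lemma}
\begin{proof}
Starting with $T^0=0$, we construct chain maps $T^j\to X$ with cone isomorphic to $X[js]$. Represent $D[js]\to X[js]$ by a chain map from $D[js]$ to the cone of $T^j\to X$. Its two components define a differential on $T^{j+1}=T^j\oplus D[js]$ and an extension $T^{j+1}\to X$. The new cone is the cone of this chain map, which is $X[(j+1)s]$. The map $\bigcup_jT^j\to X$ is a quasi-isomorphism.
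\end{proof}

\begin{corollary}\label{summand}
Let $X$ be a direct summand in $D(R)$ of a nonnegative complex $F$ of projectives. Then $X\oplus X[1]$ is isomorphic to a complex with terms $F_n\oplus F_{n-1}$, and $X$ to a complex with terms $F_0\oplus\dots\oplus F_n$.
\end{corollary}
\begin{proof}
The cone of the complementary idempotent $F\to F$ is $X\oplus X[1]$. Now apply Lemma \ref{tel} to $X\oplus X[1]\to X\xrightarrow{0}X[2]$.
\end{proof}

Finally, a nonnegative complex $C$ of finite dimensional vector spaces satisfies
\begin{equation}\label{euler}
\sum_{i\le n}(-1)^i\dim C_i=\sum_{i\le n}(-1)^i\dim H_i(C)+(-1)^n\eta,\qquad 0\le\eta\le\dim C_n,
\end{equation}
where $\eta=\dim\p C_{n+1}$. The same holds for von Neumann dimension.

\section{A substitute for the minimal resolution}\label{betti}
\begin{definition}
Let $P$ be a resolution of an $R$-module $M$. We let $\beta_n^R(M)$ be the least $r$ for which there is a chain map $\phi\colon P\to P$, lifting the identity of $M$, such that $\phi_n$ factors through $R^r$.
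\end{definition}

Composing with comparison maps shows that this does not depend on $P$. It also shows that $\beta_n^R(M)\le\rank F_n$ whenever $M$ is a direct summand in $D(R)$ of a complex $F$ of finite type. We claim that one complex attains this bound in all degrees at once. The argument is in the spirit of the algebraic theory of finite domination \cite{Ranicki}.

\begin{proposition}\label{minimal}
An $FP_\infty$ module $M$ is a direct summand in $D(R)$ of a nonnegative complex $F$ with $F_n=R^{\beta_n(M)}$.
\end{proposition}
\begin{proof}
For each $n$ choose a chain map $\phi^{(n)}=1-\p h-h\p$ whose component in degree $n$ factors through $F_n=R^{\beta_n(M)}$. Keeping only the components $h_{n-1}$ and $h_n$ of $h$, we may assume that $\phi^{(n)}$ is the identity outside degrees $n-1,n,n+1$. The composite $\phi=\phi^{(0)}\phi^{(1)}\cdots$ is then a well defined chain map lifting the identity, and $\phi=ba$ for maps of graded modules $a\colon P\to F$ and $b\colon F\to P$.

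Give $F$ the differential $\p_F=a\p b$. Its square is $a\p\phi\p b=0$. Write $\phi=1-\p h-h\p$ with a new $h$, and put
\[ s=a(1-\p h),\qquad v=(1-h\p)b,\qquad \delta=\p-\p h\p=\p\phi=\phi\p. \]
Since $\delta\p=\p\delta=0$, we have $\p_Fs=a\delta=s\p$ and $v\p_F=\delta b=\p v$. So $s$ and $v$ are chain maps. In degree zero $vs=(1-\p h)^2$, which induces the identity of $M$.
\end{proof}

\begin{corollary}\label{char}
Let $f$ be proper, let $M$ be $FP_\infty$, and let $\Omega M$ be the kernel of a map from a finitely generated projective module $P_0$ onto $M$. The following are equivalent:
\[ M\in\cds_R(f);\qquad M\in\T_R^\oplus(f);\qquad \beta_n(M)=O(f(n));\qquad M\oplus\Omega M\in\Theta_R(f). \]
\end{corollary}
\begin{proof}
Only the implication from the third condition to the fourth needs proof. Proposition \ref{minimal} and Corollary \ref{summand} give $M\oplus M[1]\in\T_R(f)$. Now use the triangle $M\oplus M[-1]\to M\oplus\Omega M\to P_0$.
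\end{proof}

\begin{corollary}\label{subadd}
If $0\to M'\to M\to M''\to0$ is an exact sequence of $FP_\infty$ modules, then $\beta_n(M)\le\beta_n(M')+\beta_n(M'')$.
\end{corollary}
\begin{proof}
Let $F'\cong M'\oplus Z'$ and $F''\cong M''\oplus Z''$ be given by Proposition \ref{minimal}. Extend the connecting map $M''[-1]\to M'$ by zero to $F''[-1]\to F'$. The cone has terms $F'_n\oplus F''_n$, and has $M$ as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first inequality holds because $kG$ is free of rank $[G:E]$ over $kE$. For the second we use Carlson's theorem \cite[Theorem 2.1]{Carlson}. It says that the trivial $\Z[G/H]$-module $\Z$ is a direct summand of a lattice which has a finite filtration with quotients $\Ind_{E_i}^GW_i$, where $E_i/H$ is elementary abelian and $W_i$ is a $\Z[E_i/H]$-lattice. Tensoring with $M$ over $\Z$, we find that $M$ is a summand of a module filtered by the modules $\Ind_{E_i}^G(W_i\otimes M)$. The functor $\Ind_{E_i}^G(W_i\otimes-)$ is exact, and it sends $kE_i$ to a free $kG$-module on $\rank_\Z W_i$ generators. By Corollary \ref{subadd},
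\[ \beta_n^{kG}(M)\le\sum_i\rank_\Z(W_i)\,\beta_n^{kE_i}(M).\qedhere \]
\end{proof}

\section{The case of hyperelementary quotients}\label{hyper}
We recall two results. Let $\T$ be a strictly full triangulated subcategory of an essentially small triangulated category $\T'$, and suppose that every object of $\T'$ is a summand of an object of $\T$. By Thomason \cite[Section 2]{Thomason}, an object of $\T'$ lies in $\T$ if and only if its class vanishes in the cokernel of $K_0(\T)\to K_0(\T')$. By Swan \cite[Section 4]{Swan}, for a finite group $Q$ the Grothendieck group of $\Z Q$-lattices, with relations from short exact sequences, is generated by lattices induced from hyperelementary subgroups.

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) follows from Theorem \ref{meir} and Corollary \ref{summand}. In (2), necessity follows by restriction. Suppose that $M\in\Theta_{kL}(f)$ for all hyperelementary $L/H$. By Theorem \ref{meir}, $M\in\T^\oplus_{kG}(f)$. Hence $W\otimes M\in\T_{kG}^\oplus(f)$ for every $\Z[G/H]$-lattice $W$, and $W\mapsto[W\otimes M]$ is a homomorphism from the Grothendieck group of lattices to the cokernel of
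\[ K_0(\T_{kG}(f))\to K_0(\T^\oplus_{kG}(f)). \]
If $W=\Ind_L^GW'$ with $L/H$ hyperelementary, then $W\otimes M\cong\Ind_L^G(W'\otimes M)$ lies in $\Theta_{kG}(f)$. By Swan's theorem the homomorphism is therefore zero. In particular $[M]=0$, and $M\in\Theta_{kG}(f)$ by Thomason's theorem.
\end{proof}

\section{Sharpness of Theorem \ref{B}}\label{sharp}
We will turn the failure of a projective module to lift along a ring surjection into growth of resolutions. Let $K$ be a field.

\begin{proposition}\label{realize}
Let $f$ be proper with $\inf f>0$. Let $B$ be a finite dimensional separable $K$-algebra which has a one dimensional module, and let $\pi\colon A\to B$ be a surjection from a finitely generated left hereditary $K$-algebra. There is a $K$-algebra $k$ with a surjection $k\to B$ having the following properties.
\begin{enumerate}
\item Let a finite group $L$, of order invertible in $K$, act by automorphisms on a finitely generated projective $A$-module $P$. Then $B\otimes_AP\in\Theta_{kL}(f)$.
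\item Let $N$ be a finitely generated $B$-module with $[N]\notin\pi_*K_0(A)$. Then every resolution $F$ of $N$ over $k$ satisfies $\rank F_n\ge(\dim B)^{-2}\sum_{i<n}f(i)$.
\end{enumerate}
\end{proposition}

We will use Bergman's results \cite[Section 2]{Bergman} on coproducts of $K$-algebras: a coproduct of hereditary algebras is hereditary, and $K_0$ of a coproduct is generated by the images of $K_0$ of the factors.

We begin with a ring $R=R(\pi)$, defined naturally for any surjection of algebras $\pi\colon A\to B$. Consider pairs $(\mu,\mu')$ of matrices over $A$ with finitely many nonzero entries, indexed by $\{0,1,2,\dots\}$ and by $\{1,2,\dots\}$ respectively, such that
\[ \pi(\mu_{i0})=0,\qquad \pi(\mu_{ij})=\pi(\mu'_{ij})\qquad(i,j\ge1). \]
They form a $K$-algebra without unit, and $R$ is obtained by adjoining a unit. In terms of matrix units, put $v=(e_{00},0)$, $w_i=(e_{ii},e_{ii})$ and $w=w_1$. With $J=\ker\pi$ we have
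\[ vRv=vRw=A,\qquad wRv=J,\qquad wRw=A\times_BA. \]
The quotient $\bar R=R/RwR$ is $K\times B$, with $\bar Rv=B$. In particular we get a homomorphism $R\to B$.

\begin{lemma}\label{K0}
The image of $K_0(R)\to K_0(B)$ is contained in $\pi_*K_0(A)$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be an idempotent matrix over $R$. For large $m$ its entries commute with $v+w_1+\dots+w_m$, and multiplying by this idempotent does not change the image $\bar\varepsilon$ of $\varepsilon$ over $B$. We obtain idempotent matrices $\mu,\mu'$ over $A$ such that $\pi(\mu)$ is block triangular, with diagonal blocks $\bar\varepsilon$ and $\pi(\mu')$. Hence $[\bar\varepsilon]=\pi_*[\mu]-\pi_*[\mu']$.
\end{proof}

For a finite group $L$, call an $RL$-module \emph{negligible} if it is a summand of a finite sum of copies of $(RL)w$. The $w_i$ are orthogonal and $Rw_i\cong Rw$, so \emph{every negligible module has rank at most one}.

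\begin{lemma}\label{negl}
Let $Z$ be a nonnegative complex of finite type over $RL$. If $\bar R\otimes_RZ$ is acyclic, then $Z$ is quasi-isomorphic to a nonnegative complex of negligible modules.
\end{lemma}
\begin{proof}
Suppose that we have a complex $T$ of negligible modules in degrees $0,\dots,n-1$ and a map $T\to Z$ whose cone has no homology below degree $n$. The $n$-th homology $N$ of the cone is finitely generated, and $\bar R\otimes_RN=0$. So $N$ is generated by finitely many elements of $wN$, and we can kill it by adding finitely many copies of $(RL)w$ to $T$ in degree $n$. Continue by induction.
\end{proof}

From now on $\pi$ is as in Proposition \ref{realize}.

\begin{lemma}\label{Y}
There is a nonnegative complex $Y$ of finite type over $R\otimes_KB^{op}$ such that $\bar R\otimes_RY$ is quasi-isomorphic to the bimodule $B$.
\end{lemma}
\begin{proof}
The left ideal $J$ has finite codimension in $A$, so it is finitely generated, and it is projective. Let $D=A\times_BA$, and let $A_1,A_2$ be the $D$-modules given by the two projections. The kernel of $D\to A_1$ is a summand of a finite sum of copies of $A_2$, and vice versa. By induction on $n$ both modules are $FP_n$ for all $n$. Hence $wRv=J$ has a finitely generated free resolution $F$ over $D=wRw$.

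Let $Y'$ be the complex
\[ \cdots\to Rw\otimes_DF_1\to Rw\otimes_DF_0\to Rv \]
tensored over $K$ with $B$, with $Rv\otimes B$ in degree zero. Then $wY'$ is acyclic, and $\bar R\otimes_RY'=B\otimes_KB$. By adjunction, every map from a shift of $Y'_{\ge1}$ to $Y'$ is null homotopic. Therefore
\[ \operatorname{End}(Y')=\operatorname{Hom}(Y'_0,Y')=vH_0(Y')=B\otimes_KB \]
in the homotopy category. In other words, $\bar R\otimes_R-$ identifies $\operatorname{End}(Y')$ with the endomorphism ring of the bimodule $B\otimes_KB$. Since $B$ is separable, it is a summand of this bimodule. Let $Y$ be the corresponding summand of $Y'$. By Corollary \ref{summand} it can be taken to be nonnegative of finite type.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Let $A^*$ be the coproduct of copies of $A$ indexed by $j=1,2,\dots$, let $B^*$ be the tensor product of the corresponding copies $B_j$ of $B$, and let $R^*=R(A^*\to B^*)$. The $j$-th copy gives a homomorphism $R\to R^*$. Let $Y^j$ be the base change of $Y$ along it. Choose integers $s_j\ge0$ such that exactly $\lceil f(n)\rceil$ of them equal $n$, for every $n$, and put
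\[ C=\bigoplus_jY^j[s_j]. \]
This is a complex of $R^*$-$B$-bimodules.

We now pass from this complex to a module. Let $\Lambda$ be the algebra with basis $1,u_n,\epsilon_n$ $(n\ge0)$, in which the only nonzero products of basis elements other than $1$ are $u_n^2=u_n$ and $u_{n+1}\epsilon_n=\epsilon_nu_n=\epsilon_n$. It acts on the right of $C$, with $u_n$ the projection onto $C_n$ and $\epsilon_n$ the differential $C_{n+1}\to C_n$. Define
\[ k=\begin{pmatrix}R^*&C\\0&\Lambda\otimes_KB\end{pmatrix}. \]
The character of $\Lambda$ with $u_0\mapsto1$ gives the surjection $k\to B$. We view $R^*$-modules as $k$-modules through $k\to R^*$. This preserves projectivity and rank.

Let $U$ be the complex with $U_n=ku_n$, whose differentials are right multiplication by the $\epsilon_n$. It contains $C$. The quotient has terms $\Lambda u_n\otimes B$, and its only homology is $B$ in degree zero. So for every finitely generated $B$-module $N$ there is an exact triangle
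\begin{equation}\label{tri}
C\otimes_BN\to U\otimes_BN\to N
\end{equation}
over $k$, and over $kL$ if $L$ acts on $N$. The terms of $U\otimes_BN$ are projective over $k$, of rank at most $\dim N$.

(1) Let $N=B\otimes_AP$. Since $|L|$ is invertible, projectivity can be tested after forgetting the action of $L$. We can thus lift $Rv\otimes_AP\to N$ to an $RL$-linear chain map $Rv\otimes_AP\to Y\otimes_BN$, which becomes a quasi-isomorphism over $\bar R$. Apply Lemma \ref{negl} to its cone. We find that $Y\otimes_BN$ is isomorphic to a nonnegative complex whose terms are negligible, apart from one summand $Rv\otimes_AP$ in degree zero. A finite sum of negligible modules is negligible, so $C\otimes_BN$ is isomorphic to a complex of projectives whose $n$-th term has rank at most $\lceil f(n)\rceil\rank_AP+1$. Now (1) follows from \eqref{tri}, because $\inf f>0$.

(2) Apply $B^*\otimes^{\mathbf L}_k-$ to \eqref{tri}, using $k\to R^*\to B^*$. The middle term vanishes, so
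\[ B^*\otimes_kF\simeq\bigoplus_j(B^*\otimes_{B_j}N)[s_j+1]. \]
Fix $n$. By Lemma \ref{K0} and Bergman's theorem, $\sum_{i\le n}(-1)^i[B^*\otimes_kF_i]$ is a finite sum $\sum_jB^*\otimes_{B_j}x_j$ with $x_j\in\pi_*K_0(A)$. Put $y_j=x_j+(-1)^{s_j}[N]$ if $s_j<n$, and $y_j=x_j$ otherwise.

For a simple right $B$-module $S$ and $y\in K_0(B)$, write $\delta_S(y)=\dim(S\otimes_By)/\dim S$. Choose simple modules $S_j$, almost all equal to a fixed one dimensional module, and let $V=\bigotimes_jS_j$. Apply \eqref{euler} to $V\otimes_kF$ and divide by $\dim V$. This gives
\begin{equation}\label{osc}
0\le(-1)^n\sum_j\delta_{S_j}(y_j)\le\rank F_n.
\end{equation}
If $s_j<n$, the function $S\mapsto\delta_S(y_j)$ is not constant. Indeed, a constant value would be an integer $m$, because some $S$ is one dimensional. Then $y_j=m[B]$, and so $[N]\in\pi_*K_0(A)$. The function therefore takes two values which differ by at least $(\dim B)^{-2}$. There are at least $\sum_{i<n}f(i)$ such indices $j$, and the $S_j$ can be varied independently in \eqref{osc}. This proves (2).
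\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By properness, $\sum_{i<n}f(i)$ is at least a constant multiple of $\Sigma f(n)$ for $n\ge1$.

Take $B=\Q Q$. Let $A$ be the coproduct of the algebras $\Q L$, $L\in\mathcal F$, and a finitely generated free algebra mapping onto $B$. Let $k$ be given by Proposition \ref{realize}, and let $M=B$, with $g\in Q$ acting by right multiplication by $g^{-1}$. Part (1) with $P=A$ gives $M\in\Theta_{kL}(f)$ for $L\in\mathcal F$. As $M$ is a summand of $\Ind_1^QM$, it lies in $\cds_{kQ}(f)$. Taking $Q$-coinvariants turns a resolution of $M$ over $kQ$ into a resolution of the trivial $B$-module $\Q$ over $k$, without increasing ranks.

By part (2) and Bergman's theorem, it remains to recall why the trivial character is not an integral combination of characters induced from rational representations of members of $\mathcal F$. Let $Q_0\notin\mathcal F$ have a normal cyclic subgroup $\langle x\rangle$ of $p$-power index. By Mackey's formula such a combination restricts to a combination of characters $\Ind_L^{Q_0}\chi$ with $L<Q_0$ proper and $\chi$ rational. The value of this character at $x$ is $0$ if $x\notin L$, and $[Q_0:L]\chi(x)$ if $x\in L$. In both cases it is divisible by $p$, so the combination cannot be the trivial character.

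Now let $Q$ be a $p$-group and $K$ any field. Take $B=K\times M_p(K)$, and let $A$ be the coproduct of the centre $K\times K$ and a finitely generated free algebra mapping onto $B$. Let $N$ be the simple $M_p(K)$-module. Then $N^p$ lifts to a projective $A$-module, and $\pi_*K_0(A)$ is generated by $[K]$ and $p[N]$. So $N^p\in\Theta_k(f)$, while part (2) applies to $N$. Put $M=\Ind_1^QN$, which lies in $\cds_{kQ}(f)$. Its restriction to a proper subgroup $L$ is $\Ind_1^LN^{[Q:L]}$, which lies in $\Theta_{kL}(f)$. Since $H_i(Q,M)=0$ for $i>0$, the coinvariants of a resolution of $M$ form a resolution of $N$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
If $\Sigma f=O(f)$, use Corollary \ref{summand}. If $\inf f=0$, a resolution with ranks $O(f)$ has a zero term. A module in $\cds(f)$ is then $FP_\infty$ of finite projective dimension, so it has a finite resolution. In all other cases Theorem \ref{C} gives a module in $\cds(f)$ which is not in $\Theta(f)$.
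\end{proof}

\section{Examples over the integers and over fields}\label{thompson}
Let $d\ge2$ be even, and let $X=\{0,\dots,d-1\}^{\mathbb N}$. A \emph{labelled map} between clopen subsets of $X$ is a homeomorphism which is locally a replacement of one prefix by another, together with a locally constant function from its domain to $\Z$, the label. Labels are added under composition. Let $\Ga(U)$ be the group of labelled maps from $U$ onto itself. Then
\[ \Ga=\Ga(X)=C(X,\Z)\rtimes V_d, \]
where $V_d$ is the Higman--Thompson group, which is simple as $d$ is even \cite{Higman}.

There is a homomorphism $\lambda\colon\Ga\to\Z/(d-1)$ which vanishes on $V_d$ and sends the characteristic function of every cylinder to $1$. Two nonempty clopen sets are related by a labelled map exactly when they have the same \emph{class} $\lambda(1_U)$. Let $W=\ker\lambda$. The group $W\cap C(X,\Z)$ is generated by differences of characteristic functions of proper cylinders, so $W$ is the normal closure in $\Ga$ of any nontrivial element of $V_d$. The constant function $1$ is a central element $z$, and $\Ga=W\langle z\rangle$. In particular, conjugation by an element of $\Ga$ agrees with conjugation by an element of $W$. Put
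\[ \bar\Ga=\Ga/\langle z\rangle=W/\langle z^{d-1}\rangle. \]
Fix a prime $q$ and a principal ideal domain $k$ in which $q$ and $d-1$ are invertible.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The groups $\Ga$, $W$ and $\bar\Ga$ are of type $FP_\infty$.
\item $\Ga$ and $W$ are $k$-acyclic. The module $H_n(\bar\Ga,k)$ is $k$ for even $n$ and $0$ for odd $n$.
\item An element $g$ of $\Ga$ or $\bar\Ga$ which is conjugate to $g^m$ for some $m>1$ has finite order. All elements of finite order of $\Ga$ lie in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $d=2$ see \cite{WWZZ}. In general we follow Brown's proof for $V_d$ \cite{Brown2}. A \emph{basis} is a finite set of labelled maps defined on $X$, each taken up to adding a constant to its label, whose images partition $X$. Order the bases by repeated expansion, where an expansion replaces a member $\alpha$ by the $d$ maps $x\mapsto\alpha(ix)$. This poset is directed, hence contractible. The group $\Ga$ is transitive on the bases of size $n$, with stabilizer $\Z\wr S_n$, and a basis has finitely many expansions of each size. So the filtration by size is cocompact, and simplex stabilizers are finitely generated and virtually abelian. By \cite[Corollary 3.3]{Brown2} it suffices to show that the connectivity of the poset strictly below a basis of size $n$ tends to infinity with $n$.

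Each maximal element of that poset is obtained by merging $d$ members of the basis. The expansions of any fixed basis correspond to finite $d$-ary forests. It follows that distinct maximal elements have a common lower bound only if they merge disjoint sets, and that merging all these sets then gives their greatest lower bound. By the nerve theorem the poset is equivalent to the flag complex of disjoint mergers. Fix a simplex with $\lfloor n/d\rfloor$ vertices. The stars of these vertices have contractible intersections, so their union is contractible. This union contains every simplex with fewer than $\lfloor n/d\rfloor/d$ vertices. This proves the claim for $\Ga$. It passes to subgroups of finite index, and to the quotient by $\langle z\rangle\cong\Z$.

(2) We argue as in \cite{PW}. The group $\Ga$ is the topological full group of the purely infinite minimal ample groupoid $\mathcal G_d\times\Z$, where $\mathcal G_d$ is the groupoid of the full shift. The only homology of $\mathcal G_d$ is $\Z/(d-1)$ in degree zero, so by the K\"unneth formula the homology of $\mathcal G_d\times\Z$ vanishes after inverting $d-1$ (see \cite{Matui}). By \cite[Theorems A and B]{Li}, there is a connective spectrum $\mathbb K$ with the homology of this groupoid such that $H_*(\Ga)=H_*(\Omega_0^\infty\mathbb K)$. By the Hurewicz theorem the homotopy groups of $\mathbb K$ vanish after inverting $d-1$, and so $\Ga$ is $k$-acyclic. The group $\Ga/W$ has invertible order and acts trivially on $H_*(W,k)$, so $W$ is $k$-acyclic too. The Gysin sequence of $\Z\to W\to\bar\Ga$ gives the last claim.

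(3) Infinite cyclic subgroups of $V_d$ are undistorted \cite{Bleak}, so the image of $g$ in $V_d$ has finite order. A power of $g$ is therefore a function $\varphi$ (modulo constants in the case of $\bar\Ga$) which is conjugate to $m\varphi$. Conjugation preserves $\max\varphi-\min\varphi$, and in $\Ga$ also $\max|\varphi|$. So this power is trivial. Finally, if $(\varphi,v)\in\Ga$ has order $m$, then $\sum_{i<m}\varphi\circ v^i=0$. Hence $\varphi=\psi-\psi\circ v$, where $\psi=-\frac1m\sum_{i<m}i\,\varphi\circ v^i$. Since $\varphi$ is integer valued, $\varphi=\lfloor\psi\rfloor-\lfloor\psi\rfloor\circ v$, and so $\lambda(\varphi)=0$.
\end{proof}

We would like to show that the numbers $\beta_n(k)$ for $\bar\Ga$ are bounded, as its ordinary Betti numbers are. We will use idempotents coming from large finite subgroups. The next two lemmas are inspired by the rebuilding arguments of \cite{ABFG} and by the use of commuting subgroups in the theory of cost \cite{Gaboriau}.

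Fix a nonempty clopen set $Z$ of class $0$. Let $A$ be an elementary abelian $q$-group and $\Omega$ a finite $A$-set. An \emph{$\Omega$-frame} is a family $(\alpha_\omega)_{\omega\in\Omega}$ of labelled maps from $Z$ onto pairwise disjoint sets whose union, the \emph{support}, is not all of $X$. The complement of the support has the class of $X$, so $\Ga$ is transitive on $\Omega$-frames. A frame defines a homomorphism $\rho\colon A\to W$ by $\rho(a)\alpha_\omega=\alpha_{a\omega}$, with $\rho(a)$ trivial off the support. Since $Z$ can be divided into two copies of itself, the conjugacy class of $\rho$ depends only on which nontrivial orbit types occur in $\Omega$.

Call $\rho$ \emph{full} if all nontrivial orbit types occur. Any two full homomorphisms of $A$ are conjugate. The composite of a full homomorphism with an injection $A'\to A$ is full. We write $e(\rho)=|A|^{-1}\sum_a\rho(a)$. For each $b\ge1$ fix a full homomorphism of $(\Z/q)^b$, and let $e_b\in R=kW$ be its idempotent. Let $I$ be the augmentation ideal of $R$.

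\begin{lemma}\label{res}
There are integers $m_0,m_1,\dots$ such that, for every $b$, the $R$-module $k$ has a resolution whose $n$-th term is a summand of $(Re_b)^{m_n}$. The same holds with $k\bar\Ga$ in place of $R$.
\end{lemma}
\begin{proof}
Let $A=(\Z/q)^b$, and let $\Omega$ contain all orbit types. We use a variant of the complexes in \cite{SW,Li}. The vertices of the simplicial complex $\Delta$ are the $\Omega$-frames, up to reindexing by $A$. Vertices span a simplex if their supports are disjoint and do not cover $X$. The link of a vertex is isomorphic to $\Delta$.

We show by induction on $n\ge-1$ that $\tilde H_n(\Delta)=0$. The complex is nonempty. Let $c$ be a reduced $n$-cycle and $v$ one of its vertices. Write $c=v*c_1+c_2$, where $c_1$ and $c_2$ do not involve $v$. By induction $c_1=\p u$ in the link of $v$. If the support of $v'$ lies in that of $v$, then the link of $v'$ contains that of $v$, and $\p(v*u-v'*u)=v'*c_1-v*c_1$. So we may replace $v$ by $v'$ in $c$. After doing this for each vertex, we may assume that all the supports together do not cover $X$. Then $c$ lies in the link of a vertex, and is a boundary.

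Now take the ordered chain complex of $\Delta$ over $k$, with repeated vertices allowed. In degree $n$ it has one $\Ga$-orbit of basis elements for each partition of $\{0,\dots,n\}$. The stabilizers have the form $A^j\times\Ga(U)$, with $j\ge1$ and $\Ga(U)\cong\Ga$. Fix a free resolution of $k$ over $k\Ga$, with finite ranks $r_i$. Then $k[\Ga/(A^j\times\Ga(U))]$ has a resolution with terms $k[\Ga/A^j]^{r_i}$. The module $k[\Ga/A^j]$ is a summand of $k\Ga e_b$, whose restriction to $W$ is $(Re_b)^{d-1}$. Wall's construction gives the required resolution $P$.

The complex $D=k\bar\Ga\otimes_RP$ has homology $k$ in degrees $0$ and $1$, with trivial action, and no other homology. So there is a triangle $D\to k\to k[2]$, and Lemma \ref{tel} gives the result for $\bar\Ga$.
\end{proof}

\begin{lemma}\label{small}
For every $m$, the $R$-module $(Ie_b)^m$ is cyclic for all large $b$.
\end{lemma}
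\begin{proof}
Let $A=(\Z/q)^b$, and identify $A\times A$ with its image under a full homomorphism. Write $e_D$ for the averaging idempotent of a subgroup $D$, and put $t=e_{A\times1}-e_{A\times A}\in I$. The idempotents $e_D-e_{A\times A}$, for $D$ of index $q$ in $A\times A$, are orthogonal. They are conjugate in $R$, since every automorphism of $A\times A$ is induced by conjugation. There are $(q^{2b}-1)/(q-1)$ of them, and $t$ is the sum of $(q^b-1)/(q-1)$ of them. Therefore
\begin{equation}\label{tiny}
(Rt)^{q^b}\text{ is cyclic.}
\end{equation}

We claim that, for any two full homomorphisms $\rho,\rho'$ of $A$, the element $e(\rho)-e(\rho')$ is a signed sum of $12$ conjugates of $t$.

If $(\rho,\rho')$ is a full homomorphism of $A\times A$, two conjugates suffice. Next, call $\rho,\rho'$ \emph{separated} if they come from frames whose supports are disjoint and do not cover $X$. All separated pairs are conjugate, since as homomorphisms of $A\times A$ they have the same orbit types. Take separated full homomorphisms $(\sigma,\tau)$ and $(\sigma',\tau')$ of $A\times A$. Then $(\sigma,\tau\tau')$ and $(\sigma',\tau\tau')$ are full. So four conjugates suffice for the pair $\sigma,\sigma'$, and hence for every separated pair. In general there are full $\rho_1,\rho_2$, with small supports, such that consecutive terms of $\rho,\rho_1,\rho_2,\rho'$ are separated. This proves the claim.

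The group $W$ is generated by finitely many conjugates $g_1,\dots,g_s$ of the image of $1$ under a full homomorphism $\Z/q\to V_d$. We choose them independently of $b$. Each $g_i$ lies in the image of a full homomorphism $\rho_i$ of $A$, so
\[ (1-g_i)e_b=(1-g_i)\bigl(e_b-e(\rho_i)\bigr)e_b. \]
Since $I=\sum_iR(1-g_i)$ and $t\in I$, the module $Ie_b$ is a sum of $12s$ modules $Rt'e_b$ with $t'$ conjugate to $t$. It is thus a quotient of $(Rt)^{12s}$. By \eqref{tiny}, it suffices to take $q^b\ge12sm$.
\end{proof}

\begin{proposition}\label{bounded}
For all $n$, we have $\beta_n^{k\bar\Ga}(k)\le2$ and $\beta_n^{k[\bar\Ga\times\Ga]}(k)\le3$.
\end{proposition}
\begin{proof}
Fix $n$. Let $P$ be the resolution of Lemma \ref{res} over $S=k\bar\Ga$, and let $I_S$ be the augmentation ideal. By Lemma \ref{small}, $I_SP_n$ is cyclic if $b$ is large. The complex $P/I_SP$ of free $k$-modules has free homology, of rank at most one in each degree. So its identity is homotopic to a map which factors through $k$ in degree $n$. Lift the homotopy and the factorization to $P$. We get a chain map $\phi=1-\p h-h\p$ such that $\phi_n$ is the sum of a map factoring through $S$ and a map into $I_SP_n$. The latter also factors through $S$, because $P_n$ is projective. Hence $\beta_n\le2$.

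For $S=k[\bar\Ga\times W]$, use the tensor product of the two resolutions of Lemma \ref{res}. The homology of $P/I_SP$ is the same as before. Now $I_SP_n$ is a sum of two cyclic modules, one for the augmentation ideal of each factor, so $\beta_n\le3$. Finally, $k$ is a summand of $\Ind_{\bar\Ga\times W}^{\bar\Ga\times\Ga}k$, as the index $d-1$ is invertible.
\end{proof}

For the lower bound we need the Hattori--Stallings trace of an idempotent matrix over a group ring $SG$. It is the image of the matrix trace in the free $S$-module on the conjugacy classes of $G$. The following argument goes back to \cite{Bass,Cliff}.

\begin{lemma}\label{trace}
Let $S$ be a commutative ring with $p^aS=0$, where $p$ is prime. If the class of $g$ occurs in the trace of an idempotent matrix over $SG$, then $g$ is conjugate to $g^m$ for some $m>1$.
\end{lemma}
\begin{proof}
Write the matrix as $\varepsilon=\sum_i\mu_ig_i$, with $\mu_i$ matrices over $S$. Expand the trace of $\varepsilon=\varepsilon^{p^{N+a-1}}$ as a sum over words in the indices $i$. Each term is invariant under rotation of the word, so orbits of size at least $p^a$ contribute zero. The remaining words are $p^N$-th powers of words of length $p^{a-1}$. Thus for every $N$, $g$ is conjugate to $x^{p^N}$ for some $x$ in a fixed finite set. The same $x$ occurs for two values $N<N'$, and we take $m=p^{N'-N}$.
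\end{proof}

\begin{proof}[Proof of Theorem \ref{D} for $\Z$]
Take $d=2$ and $G=\bar\Ga$, and fix a free resolution $F$ of $\Z$. Apply Proposition \ref{bounded} over $\Z[1/2]$ and over $\Z[1/3]$, and clear denominators. For each $n$ we find that a power of $2$, and also a power of $3$, acts on $F_n$ as the sum of a map $\p h+h\p$ and a map through $(\Z G)^2$. An integral combination of these powers is $1$, so $\beta_n^{\Z G}(\Z)\le4$. By Corollary \ref{char}, $\Z\in\cds_{\Z G}(1)$.

Let $P$ be any resolution of $\Z$. By Lemmas \ref{trace} and \ref{basic}(3), applied modulo a large prime, the trace of $P_i$ is supported on elements of finite order. Over $\Z G$ no nontrivial element of finite order can occur \cite[Lemma 4.1]{Linnell}. The von Neumann dimension of $P_i$, which is the coefficient of the identity, therefore equals $\dim(\Q\otimes_{\Z G}P_i)$, which is the sum of all coefficients. All $L^2$-Betti numbers of $G$ vanish, because $G$ has an infinite abelian normal subgroup \cite[Theorem 7.2]{Luck}. Its rational Betti numbers are $1,0,1,0,\dots$. Subtracting the two instances of \eqref{euler} gives $\rank P_n\ge\lfloor n/2\rfloor+1$.
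\end{proof}

\begin{proof}[Proof of Theorem \ref{D} for a field $k$]
Choose an odd prime $q$ different from the characteristic, and take $d=q+1$ and $G=\bar\Ga\times\Ga$. Proposition \ref{bounded} and Corollary \ref{char} give $k\in\cds_{kG}(1)$. For lower bounds we may enlarge $k$ to contain a primitive $q$-th root of unity $\zeta$. Let $\chi$ be the character $(g_1,g_2)\mapsto\zeta^{\lambda(g_2)}$.

We claim that an idempotent matrix over $kG$ has the same rank under $\chi$ as under the trivial character. The matrix is defined over a finitely generated subring of $k$ containing $\zeta$ and $1/q$. Reducing modulo a maximal ideal preserves both ranks, so we may assume that $k$ is finite, of characteristic $p\ne q$. Lift $\zeta$ and the idempotent to the Witt vectors of length $a$. By Lemmas \ref{trace} and \ref{basic}(3), $\chi$ is trivial on the support of the trace. So the two ranks are congruent modulo $p^a$. This holds for all $a$, which proves the claim.

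Now $H_*(G,k)$ has dimensions $1,0,1,0,\dots$, while $H_*(G,k_\chi)=0$ because the central element $(1,z)$ acts by $\zeta\ne1$. As before, \eqref{euler} gives $\rank P_n\ge\lfloor n/2\rfloor+1$ for every resolution $P$ of $k$.

For the last assertion let $C=\Z/q^2$, let $C'$ be its subgroup of order $q$, and let $J$ be the augmentation ideal of $kG$. Consider the group $G\times C$, its normal subgroup $G$, and the module
\[ M=k[C/C']\oplus J^{\oplus q}, \]
where $G$ acts trivially on the first summand and $C$ on the second. Over $G\times C'$ this is $(k\oplus J)^{\oplus q}$ with trivial action of $C'$. By Corollary \ref{char} it lies in $\Theta(1)$ over $G$, and hence over $G\times C'$, as $q$ is invertible. These are all the subgroups above $G$ with elementary abelian quotient.

On the other hand, the $C$-coinvariants of a resolution $P$ of $M$ resolve $k\oplus J^{\oplus q}$ over $kG$. The homology of $J$ at the trivial character is $k$ in each odd degree, and at $\chi$ it is $k$ in degree zero. So the partial Euler characteristics of $k\oplus J^{\oplus q}$ at the two characters differ by $q\lceil n/2\rceil+q-\lfloor n/2\rfloor-1>n$. Hence $\rank P_n>n$.
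\end{proof}

\section{An application to special linear groups}\label{SL}
Meir showed that $\Z\in\cds_{\Z SL(m,\Z)}((n+1)^{m-2})$ for $m\ge2$, and that the exponent cannot be lowered \cite[Section 6]{Meir}. In view of Theorem \ref{D}, a separate argument is needed to remove the summand. We adapt the method used for finite groups by Benson and Carlson \cite{BC}.

\begin{proposition}
Suppose that $G$ has a subgroup of finite index of type $FP$, and let $r\ge1$ bound the ranks of the elementary abelian subgroups of $G$. Then $\Z\in\Theta_{\Z G}((n+1)^{r-1})$.
\end{proposition}
\begin{proof}
Choose a torsion free normal subgroup $H$ of finite index, and put $Q=G/H$. Finite subgroups of $G$ embed in $Q$. For a prime $p$ dividing $|Q|$, divide $H^{\mathrm{ev}}(Q,\mathbb F_p)$ by the classes which vanish on every elementary abelian $p$-subgroup $E$ of $G$. The quotient has Krull dimension at most $r$. By Noether normalization and the Evens--Venkov theorem, there are $r$ homogeneous classes of positive even degree such that every $H^*(E,\mathbb F_p)$ is finite over the algebra they generate. After taking powers, these classes are reductions of $p$-primary integral classes of one degree $s$, the same for all $p$. Adding over $p$ gives $\zeta_1,\dots,\zeta_r\in H^s(Q,\Z)$.

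Let $X_i$ be the tensor product of the fibres of $\zeta_1,\dots,\zeta_i\colon\Z\to\Z[s]$. These are bounded nonnegative complexes of $\Z Q$-lattices, with $X_0=\Z$, and there are triangles $X_i\to X_{i-1}\to X_{i-1}[s]$. The module $H^*(E,X_r/p)$ is finitely generated over the $\zeta_i$, which act nilpotently on it. So it vanishes in high degrees. A high syzygy $N$ of $X_r$ over $\Z Q$ is thus a lattice which is projective over every $E$. By Chouinard's theorem \cite{Chouinard} it is projective over every finite subgroup of $G$.

The group $G$ acts with finite stabilizers on a finite dimensional contractible complex \cite[Chapter VIII]{Brown}. Tensoring its chain complex with $N$ shows that $N$ has finite projective dimension over $\Z G$. As $N$ and $\Z Q$ are $FP_\infty$ over $\Z G$, and the same argument applies to $\Z Q$, the complex $X_r$ is isomorphic in $D(\Z G)$ to a bounded nonnegative complex of finite type. We now apply Lemma \ref{tel} $r$ times. The first application gives bounded ranks, and each further one raises the degree of growth by at most one.
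\end{proof}

An elementary abelian subgroup of $SL(m,\Z)$ is diagonalizable over $\mathbb C$, so it has rank at most $m-1$. We conclude:

\begin{corollary}
For $m\ge2$, the trivial module $\Z$ has a resolution $P$ over $\Z SL(m,\Z)$ with $\rank P_n=O((n+1)^{m-2})$.
\end{corollary}

\end{document}
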